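\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof that degree profiles match\\ random inhomogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Fei and Wang proved that a degree profile algorithm recovers the hidden correspondence between two correlated inhomogeneous random graphs when all expected degrees are $\Omega(\log^2 n)$ and the noise is $O(\log^{-2}n)$. We give a short proof of their theorem, for the same algorithm and under the same hypotheses. We write the distance between two profiles as an average over shifted histograms, and we handle the dependence between degrees by applying the Cauchy--Schwarz inequality one edge at a time.
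\end{abstract}

\section{Introduction}

This paper revisits the exact matching of two correlated random graphs whose edge probabilities are unknown and may vary from one pair of vertices to another. We work in the following model of Ding, Fei and Wang \cite{DFW}.

\begin{definition}\label{def:model}
Let $G,H$ be the adjacency matrices of two random simple graphs on $[n]$. We call $(G,H)$ \emph{$(\alpha,d,\delta)$-edge-correlated} if it has the following properties.
\begin{itemize}[itemsep=0pt]
\item (Independence). The pairs $\omega_{ij}=\omega_{ji}:=(G_{ij},H_{ij})$, $i<j$, are independent.
\item (Marginals). Both $G_{ij}$ and $H_{ij}$ have mean $p_{ij}\le 1-\alpha$.
\item (Noise). The pair $\omega_{ij}$ takes each of the values $(1,0)$ and $(0,1)$ with probability $p_{ij}\delta_{ij}$, where $0\le\delta_{ij}\le\delta$.
\item (Degrees). Every expected degree $d_i:=\sum_j p_{ij}$ is at least $d$.
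\end{itemize}
\end{definition}

\begin{example}[Subsampling]
Take a parent graph with independent edges of probabilities $q_{ij}$, and form $G$ and $H$ by two independent rounds of keeping each edge with probability $\theta$. Then $p_{ij}=\theta q_{ij}$ and $\delta_{ij}=1-\theta$. Suitable choices of $q_{ij}$ give the correlated Erd\H{o}s--R\'enyi, stochastic block and (loopless) Chung--Lu models.
\end{example}

Let $\mathcal A(G,H,L)$ be the output of the degree profile algorithm of \cite{DFW} with resolution parameter $L$; we recall it in Section~\ref{sec:alg}. For a permutation $\pi\in\mathfrak S_n$, put $H^\pi_{ij}=H_{\pi^{-1}(i),\pi^{-1}(j)}$. We prove the main theorem of \cite{DFW} in the following non-asymptotic form.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ there is a constant $C$ with the following property. If $L\ge5$ and $(G,H)$ is $(\alpha,CL^2,C^{-1}L^{-2})$-edge-correlated, then
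\[
\PP\big[\mathcal A(G,H^\pi,L)=\pi\text{ for all }\pi\in\mathfrak S_n\big]\ge 1-2n^2e^{-3L}.
\]
\end{theorem}

For $L=\log n$, the hypotheses read $d=C\log^2n$ and $\delta=C^{-1}\log^{-2}n$, and the failure probability is at most $2/n$. This is \cite[Theorem 1.5]{DFW}, with its constants $(c_1,c_2,c_3)$ equal to $(C,1/C,1)$. If an integer parameter is preferred, take $L=\lceil\log n\rceil$ and replace $C$ by $4C$ in these hypotheses.

\begin{remark}
The argument in \cite{DFW} takes $L=c_3\log n$ with $c_3$ large in terms of $\alpha$. By Theorem~\ref{thm:main}, one choice of $L$ serves for all $\alpha$.
\end{remark}

\subsection{Backgrounds and related works}

Degree profile matching is due to Ding, Ma, Wu and Xu \cite{DMWX}, who proved exact recovery for correlated Erd\H{o}s--R\'enyi graphs with average degree $\Omega(\log^2n)$ and noise $O(\log^{-2}n)$. In that homogeneous model, more elaborate algorithms are now known to tolerate constant noise \cite{MRT,MWXY,DL}. For inhomogeneous graphs, information-theoretic conditions for recovery were studied in \cite{RS,AH}.

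The work closest to ours is \cite{DFW}. It adapted degree profiles to Definition~\ref{def:model} by taking square roots of degrees, reducing them modulo one, and counting them in a continuum of bins. The model, the algorithm and the recovery guarantee all come from that paper, and we know of no other proof of the guarantee. Our contribution is a simpler analysis.

\subsection{Comparison with the earlier analysis}

Following \cite{DMWX,DFW}, we show that the distance between two profiles is large for a \emph{fake pair} (two different vertices) and small for a \emph{true pair} (a vertex and its counterpart). In each case, \cite{DFW} conditions in two rounds, estimates the conditional mean of the distance, and applies McDiarmid's inequality. Its treatment of true pairs also needs a truncation of the degrees and a delicate estimate of the covariance between the contributions of two neighbors \cite[Sections 4.3 and 4.6]{DFW}. We replace these steps by one exponential moment in each case.

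\underline{Shifted histograms.} The distance is an average of distances between histograms, each with about $L/4$ disjoint bins. (In density estimation this is the averaged shifted histogram of Scott \cite{Scott}.) By Jensen's inequality, it suffices to bound exponential moments for one histogram at a time.

\underline{Dependence between degrees.} Call a family of random variables $(f_j)$, indexed by vertices, \emph{local} if each $f_j$ is a function of the pairs $(\omega_{j\ell})_{\ell\in[n]}$ at $j$. Since an edge has two endpoints, every local family satisfies
\begin{equation}\label{eq:finner}
\E\exp\Big(\sum_j f_j\Big)\le\prod_j\big(\E e^{2f_j}\big)^{1/2}.
\end{equation}
This is a special case of Finner's inequality \cite{Finner}, and its short proof is included in Appendix~\ref{app}. Local families are read-$2$ families in the terminology of \cite{GLSS}, where Chernoff-type bounds for such sums are proved; see also \cite{PRW}. Inequality \eqref{eq:finner} makes covariance estimates unnecessary.

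\underline{Fake pairs.} In \cite{DFW} the neighbors of a vertex $i$ are exposed first, and their degrees supply the randomness. We reverse the order. Once the edges away from $i$ are known, each potential neighbor has an assigned position, and the edges at $i$ fill disjoint bins independently. Anti-concentration in single bins then multiplies across bins, by the Laplace transform argument familiar from \cite[Lemma 2.2]{RV}. The view of fake pairs as a small-ball problem already appears in \cite[Section 2]{DMWX}.

\underline{True pairs.} An $\ell^1$-norm on $K$ bins is a maximum of $2^K$ signed sums, as in the usual proof of the Bretagnolle--Huber--Carol inequality \cite[Proposition A.6.6]{VW}. Here each signed sum is a sum of bounded, centered, local terms, so \eqref{eq:finner} applies directly.

Two estimates for a single neighbor follow ideas of \cite[Sections 3.4 and 4.5]{DFW}. One is the use of the Berry--Esseen theorem to show that every bin is hit with probability $\Omega(1/L)$. The other is integration over the bins to compare two nearby degrees. Both are proved below. The only result we quote without proof is the Berry--Esseen theorem.

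\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. For a $1$-periodic function $f$ on $\mathbb R$, let $\|f\|=\int_0^1|f(t)|\dd t$. The probability space is finite and all periodic functions below are step functions, so expectations and integrals commute. Bernoulli variables are allowed to be constant.

\section{Algorithm for Graph Matching}\label{sec:alg}

Here we recall the algorithm and reduce Theorem~\ref{thm:main} to two tail bounds. Throughout, $L\ge5$ is a real number and
\[
K:=\lceil L/4\rceil,\qquad\text{so that}\qquad L/4\le K<L/2 .
\]

\subsection{The Distance Function}

For $x\ge0$ and $t\in\mathbb R$, set
\[
\phi_x(t)=\mathbf 1\big\{\operatorname{dist}(\sqrt x-t,\mathbb Z)\le 1/L\big\}.
\]
When $\phi_x(t)=1$, we think of the degree $x$ as falling into the bin at $t$. Let $X_j$ and $Y_j$ be the degrees of $j$ in $G$ and in $H$. The distance of \cite{DFW} is
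\begin{equation}\label{eq:D}
D(i,k)=\Big\|\sum_{j}G_{ij}\phi_{X_j}-\sum_{j}H_{kj}\phi_{Y_j}\Big\|.
\end{equation}
We study it on the shifted grids $\Lambda_t=\{t+\frac1K,t+\frac2K,\dots,t+1\}$.

\begin{proposition}\label{prop:arcs}
For all $x,y\ge0$ and $t\in\mathbb R$,
\[
\|\phi_x\|=\frac2L,\qquad \|\phi_x-\phi_y\|\le2\big|\sqrt x-\sqrt y\big|,\qquad \sum_{s\in\Lambda_t}\phi_x(s)\le1 .
\]
\end{proposition}
\begin{proof}
On $\mathbb R/\mathbb Z$, the function $\phi_x$ is the indicator of an arc of length $2/L$ centered at $\sqrt x$. This gives the first two claims. The third holds because the grid spacing $1/K$ exceeds $2/L$.
\end{proof}

\begin{proposition}[Averaging]\label{prop:jensen}
Every random $1$-periodic step function $W$ satisfies
\[
\E\exp\Big(K\int_0^1W(t)\dd t\Big)\le\sup_t\,\E\exp\Big(\sum_{s\in\Lambda_t}W(s)\Big).
\]
\end{proposition}
\begin{proof}
By periodicity, $K\int_0^1W(t)\dd t=\int_0^1\sum_{s\in\Lambda_t}W(s)\dd t$. Apply Jensen's inequality to the last integral and take expectations.
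\end{proof}

\subsection{The Algorithm}

On input $(G,H,L)$, the algorithm $\mathcal A$ computes all the distances \eqref{eq:D} and sends each $i$ to the vertex $k$ that minimizes $D(i,k)$. It returns this map if all minimizers are unique and the map is a permutation. Otherwise it reports an error. An implementation in time $O(n^3)$ is described in \cite[Section 2.3]{DFW}.

\subsection{Pre-Analysis of the Algorithm}

In the next two lemmas, $(G,H)$ is $(\alpha,d,\delta)$-edge-correlated with $\delta\le 1$, and $D$ is computed from $(G,H)$ without any relabeling.

\begin{lemma}[Fake pair]\label{lem:fake}
There are constants $c,C_0>0$, depending only on $\alpha$, such that if $d\ge C_0L^2$, then for all $i\ne k$,
\[
\PP\Big[D(i,k)\le c\sqrt{d_i/L}\Big]\le2e^{-3L}.
\]
\end{lemma}

\begin{lemma}[True pair]\label{lem:true}
For every $i$,
\[
\PP\Big[D(i,i)\ge56\max\big\{1,\delta^{1/4}\sqrt{d_i}\big\}\Big]\le e^{-3L}.
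\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=\max\{1,C_0,(56/c)^4\}$. With $\delta=C^{-1}L^{-2}$ and $d_i\ge CL^2$, we have
\[
1\le\delta^{1/4}\sqrt{d_i}=C^{-1/4}\sqrt{d_i/L}\le\frac{c}{56}\sqrt{d_i/L}.
\]
By the two lemmas and a union bound, with probability at least $1-2n^2e^{-3L}$,
\[
D(i,i)<c\sqrt{d_i/L}<D(i,k)\qquad\text{for all }i\ne k.
\]
For any $\pi$, the distance between $i$ in $G$ and $\pi(k)$ in $H^\pi$ equals $D(i,k)$. Hence on this event $\mathcal A(G,H^\pi,L)=\pi$ for all $\pi$ simultaneously.
\end{proof}

For the proofs of both lemmas we fix $i$ and define, for $j\ne i$,
\[
U_j=1+\sum_{\ell\ne i}G_{j\ell},\qquad V_j=1+\sum_{\ell\ne i}H_{j\ell}.
\]
These are the degrees that $j$ would have if it were joined to $i$. They do not involve the edges at $i$, and
\begin{equation}\label{eq:UV}
G_{ij}\phi_{X_j}=G_{ij}\phi_{U_j},\qquad H_{ij}\phi_{Y_j}=H_{ij}\phi_{V_j}.
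\end{equation}

\section{Fake Pairs}\label{sec:fake}

In this section we prove Lemma~\ref{lem:fake}. Fix $k\ne i$ and let
\[
F=\sum_{j\ne i}G_{ij}\phi_{U_j}-\sum_{j\ne i}H_{kj}\phi_{Y_j}.
\]
By \eqref{eq:UV}, this is the function inside the norm in \eqref{eq:D} with the single term $H_{ki}\phi_{Y_i}$ left out. Thus
\begin{equation}\label{eq:FD}
\|F\|\le D(i,k)+2/L .
\end{equation}

\subsection{Conditioning}

Reveal all the pairs $\omega_{j\ell}$ with $j,\ell\ne i$. They determine every $U_j$, as well as the set
\[
J=\{j\notin\{i,k\}:H_{kj}=0\}.
\]
Reveal also $\omega_{ij}$ for $j\notin J$, and let $\mathcal F$ be the resulting $\sigma$-algebra. Given $\mathcal F$, the variables $G_{ij}$, $j\in J$, are still independent with means $p_{ij}$.

The second sum in $F$ is $\mathcal F$-measurable: only vertices $j\notin J\cup\{i\}$ contribute to it, and all pairs at such a vertex have been revealed. Therefore, for each $s\in\mathbb R$,
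\begin{equation}\label{eq:bins}
F(s)=y(s)+\sum_{j\in J_s}G_{ij},\qquad J_s:=\{j\in J:\phi_{U_j}(s)=1\},
\end{equation}
where the integer $y(s)$ and the set $J_s$ are $\mathcal F$-measurable. For each $t$, the sets $J_s$, $s\in\Lambda_t$, are disjoint by Proposition~\ref{prop:arcs}. Hence \emph{the variables $F(s)$, $s\in\Lambda_t$, are independent given $\mathcal F$.}

\subsection{Variance in One Bin}

By \eqref{eq:bins}, the conditional variance of $F(s)$ is
\begin{equation}\label{eq:v}
v(s)=\sum_{j\notin\{i,k\}}p_{ij}(1-p_{ij})(1-H_{kj})\,\phi_{U_j}(s).
\end{equation}
Let $\kappa\in(0,1)$ be the value of the standard normal density at $6/\sqrt\alpha$, and put
\[
m=\alpha^2\kappa\, d_i/L .
\]

\begin{lemma}\label{lem:variance}
If $d\ge2L^2/(\alpha\kappa^2)$, then $\PP[v(s)\le m/4]\le e^{-m/8}$ for every $s$.
\end{lemma}
\begin{proof}
Fix $j\notin\{i,k\}$ and condition only on the event $\{H_{kj}=0\}$, which has probability at least $\alpha$. Among the summands of $U_j$, this affects only $G_{jk}$. So $U_j$ remains a sum of independent Bernoulli variables. As $d_j\ge d\ge6$, its conditional mean $\mu$ and variance $\sigma^2$ satisfy
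\[
\sigma^2\le\mu\le d_j+2,\qquad \sigma^2\ge\alpha(d_j-2)\ge\frac\alpha2(d_j+2).
\]
In particular, $\sigma^2\ge\alpha\mu/2$ and $\sqrt\mu\ge\sigma\ge L/\kappa\ge5$.

Choose $a\in[\sqrt\mu,\sqrt\mu+1)$ with $a\equiv s-1/L\pmod 1$, and let $I=[a^2,(a+2/L)^2]$. Then $\phi_x(s)=1$ for all $x\in I$. The length of $I$ is at least $4a/L\ge4\sigma/L$, and
\[
I\subset\big[\mu,(\sqrt\mu+7/5)^2\big]\subset\big[\mu,\mu+4\sqrt\mu\big]\subset\big[\mu,\mu+6\sigma/\sqrt\alpha\big].
\]
The $N(\mu,\sigma^2)$ density is thus at least $\kappa/\sigma$ on $I$, and the Berry--Esseen bound \eqref{eq:BE} gives
\[
\PP\big[\phi_{U_j}(s)=1\mid H_{kj}=0\big]\ge\frac{4\kappa}L-\frac2\sigma\ge\frac{2\kappa}L .
\]
Summing over $j$ yields $\E v(s)\ge2\alpha^2\kappa(d_i-1)/L\ge m$. The summands in \eqref{eq:v} form a local family with values in $[0,1]$, so Corollary~\ref{cor:local}(1) finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fake}}

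\begin{proof}[Proof of Lemma~\ref{lem:fake}]
Let $r=e^{-14}\sqrt m/12$. This equals $c\sqrt{d_i/L}$ with $c=e^{-14}\alpha\sqrt\kappa/12$. Since $m\ge\alpha^2\kappa C_0L$, we can choose $C_0=C_0(\alpha)$ so large that Lemma~\ref{lem:variance} applies, $r\ge1$, and $m\ge120K$.

Suppose that $v(s)>m/4$. By \eqref{eq:bins} and \eqref{eq:BE}, the integer $F(s)$ then takes any given value with conditional probability at most $4/\sqrt m$. Consequently
\[
\E\big[e^{-|F(s)|/r}\mid\mathcal F\big]\le\frac4{\sqrt m}\sum_{z\in\mathbb Z}e^{-|z|/r}\le\frac{4(1+2r)}{\sqrt m}\le\frac{12r}{\sqrt m}=e^{-14}.
\]
For fixed $t$, Lemma~\ref{lem:variance} shows that this bound holds for all $s\in\Lambda_t$ outside an $\mathcal F$-measurable event of probability at most $Ke^{-m/8}$. By conditional independence,
\[
\E\exp\Big(-\frac1r\sum_{s\in\Lambda_t}|F(s)|\Big)\le e^{-14K}+Ke^{-15K}\le2e^{-14K}.
\]
Proposition~\ref{prop:jensen} with $W=-|F|/r$ now gives $\E e^{-K\|F\|/r}\le2e^{-14K}$. By \eqref{eq:FD} and Markov's inequality,
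\[
\PP[D(i,k)\le r]\le\PP\big[\|F\|\le2r\big]\le2e^{-12K}\le2e^{-3L}.\qedhere
\]
\end{proof}

\section{True Pairs}\label{sec:true}

In this section we prove Lemma~\ref{lem:true}. For $j\ne i$ let
\[
Z_j=G_{ij}\phi_{U_j}-H_{ij}\phi_{V_j},
\]
and set
\[
Z=\sum_{j\ne i}Z_j,\qquad q(s)=\sum_{j\ne i}\E|Z_j(s)| .
\]
Then $D(i,i)=\|Z\|$ by \eqref{eq:UV}. The function $Z_j$ depends only on the pairs at $j$. Moreover $\E Z_j(s)=0$ for every $s$, because $G$ and $H$ have the same law.

\subsection{Contribution of One Neighbor}

\begin{lemma}\label{lem:one}
For each $j\ne i$ we have $\E\|Z_j\|\le4p_{ij}\sqrt\delta$. Hence $\|q\|\le4d_i\sqrt\delta$.
\end{lemma}
\begin{proof}
Let $N=\{\ell\ne i:\omega_{j\ell}\ne(0,0)\}$, so that $U_j+V_j\ge|N|+2$. Given $N$, the difference $U_j-V_j=\sum_{\ell\in N}(G_{j\ell}-H_{j\ell})$ is a sum of independent centered terms with variances $2\delta_{j\ell}/(1+\delta_{j\ell})\le2\delta$. Therefore
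\[
\E\big(\sqrt{U_j}-\sqrt{V_j}\big)^2\le\E\,\frac{(U_j-V_j)^2}{U_j+V_j}\le\E\,\frac{(U_j-V_j)^2}{|N|+2}\le2\delta .
\]
Now write $Z_j=(G_{ij}-H_{ij})\phi_{U_j}+H_{ij}(\phi_{U_j}-\phi_{V_j})$. Since $H_{ij}$ is independent of $(U_j,V_j)$, Proposition~\ref{prop:arcs} gives
\[
\E\|Z_j\|\le2p_{ij}\delta\cdot\frac2L+p_{ij}\cdot2\sqrt{2\delta}\le4p_{ij}\sqrt\delta,
\]
where we used $L\ge5$ and $\delta\le1$. Finally, $\|q\|=\sum_{j\ne i}\E\|Z_j\|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:true}}

\begin{proof}[Proof of Lemma~\ref{lem:true}]
Let $\rho=\max\{1,\delta^{1/4}\sqrt{d_i}\}$ and $\lambda=1/(4\rho)$. Fix $t$ and signs $\varepsilon\in\{-1,1\}^{\Lambda_t}$. The variables
\[
f_j=\lambda\sum_{s\in\Lambda_t}\varepsilon_sZ_j(s),\qquad j\ne i,
\]
are centered and form a local family. By Proposition~\ref{prop:arcs},
\[
|f_j|\le\lambda\sum_{s\in\Lambda_t}|Z_j(s)|\le2\lambda\le\frac12,
\qquad\text{and so}\qquad
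\sum_{j\ne i}\E f_j^2\le2\lambda^2\sum_{s\in\Lambda_t}q(s).
\]
Corollary~\ref{cor:local}(2) therefore gives
\[
\E\exp\Big(\sum_{s\in\Lambda_t}\big(\lambda\varepsilon_sZ(s)-4\lambda^2q(s)\big)\Big)\le1 .
\]
For every outcome, some choice of signs has $\varepsilon_sZ(s)=|Z(s)|$ for all $s\in\Lambda_t$. Summing over the $2^K$ choices, we find that $W=\lambda|Z|-4\lambda^2q$ satisfies $\E\exp(\sum_{s\in\Lambda_t}W(s))\le2^K$. By Proposition~\ref{prop:jensen},
\[
\E\exp\Big(K\big(\lambda D(i,i)-4\lambda^2\|q\|\big)\Big)\le2^K .
\]
Lemma~\ref{lem:one} shows that $4\lambda^2\|q\|\le1$. If $D(i,i)\ge56\rho$, then $\lambda D(i,i)\ge14$, and the exponent is at least $13K$. Markov's inequality yields
\[
\PP[D(i,i)\ge56\rho]\le2^Ke^{-13K}\le e^{-12K}\le e^{-3L}.\qedhere
\]
\end{proof}

\appendix
\section{Probabilistic Inequalities}\label{app}

We first prove \eqref{eq:finner}, which is the case $g_j=e^{f_j}$ of the following statement.

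\begin{theorem}[A case of Finner's inequality \cite{Finner}]
Every local family of nonnegative variables $(g_j)$ satisfies $\E\prod_jg_j\le\prod_j(\E g_j^2)^{1/2}$.
\end{theorem}
\begin{proof}
For a pair of vertices $e$, let $\E_e$ denote integration over $\omega_e$ alone. At most two of the $g_j$ depend on $\omega_e$, so the Cauchy--Schwarz inequality gives
\[
\E_e\prod_jg_j\le\prod_j\tilde g_j,\qquad\text{where }\tilde g_j=(\E_eg_j^2)^{1/2}.
\]
The family $(\tilde g_j)$ is local, does not depend on $\omega_e$, and has $\E\tilde g_j^2=\E g_j^2$. Repeat this step for every $e$. At the end, the $j$-th function is the constant $(\E g_j^2)^{1/2}$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $(f_j)$ be a local family.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item If $0\le f_j\le1$ for all $j$ and $\sum_j\E f_j\ge m$, then $\PP[\sum_jf_j\le m/4]\le e^{-m/8}$.
\item If $|f_j|\le1/2$ and $\E f_j=0$ for all $j$, then $\E\exp(\sum_jf_j)\le\exp(2\sum_j\E f_j^2)$.
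\end{enumerate}
\end{corollary}
\begin{proof}
(1) Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\E e^{-f_j}\le\exp(-\E f_j/2)$. Applying \eqref{eq:finner} to $(-f_j/2)$ gives $\E\exp(-\frac12\sum_jf_j)\le e^{-m/4}$. Now use Markov's inequality.

(2) Since $e^x\le1+x+x^2$ on $[-1,1]$, we have $\E e^{2f_j}\le\exp(4\E f_j^2)$. Insert this into \eqref{eq:finner}.
\end{proof}

\begin{theorem}[Berry--Esseen; see \cite{Shevtsova} for the constant]
Let $S$ be a finite sum of independent variables $\xi_\ell$ with finite third moments. Suppose $S$ has mean $\mu$ and variance $\sigma^2>0$, and let $S'\sim N(\mu,\sigma^2)$. Then
\[
\sup_x\big|\PP[S\le x]-\PP[S'\le x]\big|\le\sigma^{-3}\sum_\ell\E|\xi_\ell-\E\xi_\ell|^3 .
\]
\end{theorem}

For Bernoulli summands we have $|\xi_\ell-\E\xi_\ell|\le1$, so the right-hand side is at most $1/\sigma$. In that case, for every closed interval $I$ and every $z\in\mathbb R$,
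\begin{equation}\label{eq:BE}
\big|\PP[S\in I]-\PP[S'\in I]\big|\le\frac2\sigma,\qquad\text{and in particular}\qquad\PP[S=z]\le\frac2\sigma .
\end{equation}

\end{document}
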